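\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{The maximum mean subtree order for every number of leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cambie, Wagner and Wang proved that the largest mean subtree order of a tree with $n$ vertices is $n-2\log_2 n+O(1)$. We determine the maximum with the same precision when the number $L$ of leaves is prescribed as well, uniformly for $6\le L\le n-1$. For $L\ge 8$ we give a variational formula with error $o(1)$. The proofs rest on an exact result: for all $n$ and $L$, every tree attaining the maximum is a subdivided caterpillar. It follows that Jamison's caterpillar conjecture holds for every $n$, and that the unrestricted maximum can be computed up to $O(n^{-1}\log^3 n)$.
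\end{abstract}

\maketitle

\section{Introduction}

The \emph{mean subtree order} $\mu_T$ of a tree $T$ is the expected number of vertices of a uniformly random subtree, that is, a nonempty connected subgraph. Jamison \cite{J} showed that the path minimizes it among trees of order $n$, and conjectured that the maximum $M(n)$ is attained by caterpillars. Mol and Oellermann \cite{MO} verified this for $n\le24$ and bounded $M(n)$ from below by means of double-brooms. Cambie, Wagner and Wang \cite{CWW} then proved that
\begin{equation}\label{eq:CWW}
M(n)=n-2\log_2 n+O(1),
\end{equation}
and that the extremal trees have $\Theta(n^4)$ subtrees and diameter $n-O(\sqrt n)$. A constant gap remained between their bounds on $M(n)$, and the conjecture is recorded as open in \cite{CWW2}.

We consider the finer quantity $M(n,L)$, the maximum of $\mu_T$ over trees with $n$ vertices and $L$ leaves, and call a tree \emph{optimal} if it attains this maximum. Jamison \cite[Lemma 6.1]{J} showed that $M(n,L)\le n-L/2$ for $n\ge3$. Our main result gives $M(n,L)$ up to an absolute constant. Throughout the paper, let $q=\lfloor L/2\rfloor+1$, $q'=\lceil L/2\rceil+1$ and
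$$H_a(n)=\min\Big\{\sum_{i=1}^a(k_i-1):\ k_i\ge2\text{ integers},\ k_1\cdots k_a\ge n^2\Big\}.$$
This minimum is explicit (see Section~\ref{sec:max}). With $k=\lfloor n^{2/a}\rfloor$, it equals $a$ if $k=1$, and $a(k-1)+\lceil\ln(n^2/k^a)/\ln(1+1/k)\rceil$ otherwise.

\begin{theorem}\label{thm:main}
Uniformly for $6\le L\le n-1$,
$$M(n,L)=n-\frac{H_q(n)+H_{q'}(n)}2+\frac12\,n^{4/q-4/q'}+O(1).$$
\end{theorem}

For example, $M(n,6)=n-4\sqrt n+O(1)$ and $M(n,7)=n-2\sqrt n-\frac52n^{2/5}+\frac12n^{1/5}+O(1)$. For $L\ge4\log_3n$ the formula becomes
$$M(n,L)=n-\frac L2-\frac{(4\log_2n-L)_+}{2\log_2(3/2)}+O(1),$$
where $y_+=\max\{y,0\}$. The peak of this expression is the value in \eqref{eq:CWW}.

To go beyond bounded error, take a sequence $\mathbf k=(k_1,\dots,k_L)$ of integers $k_i\ge2$, and put $\alpha_h=n^2/(k_1\cdots k_h)$, $\beta_h=n^2/(k_{h+1}\cdots k_L)$ and
$$f(t)=\min_{0\le h\le L}\big(t\alpha_h+(1-t)\beta_h\big),\qquad J(\mathbf k)=\frac12\sum_{i=1}^L(k_i-1)+\int_0^1f(t)\,dt .$$
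Let $J(n,L)$ be the least value of $J(\mathbf k)$.

\begin{theorem}\label{thm:var}
Uniformly for $4\le L\le n-1$,
$$M(n,L)=n-J(n,L)+O\big(\min\{L,\log n\}^3\,n^{4/q-1}\big).$$
In particular, the error is $O(1)$ for $L\ge6$ and $o(1)$ for $L\ge8$.
\end{theorem}

Both theorems depend on a structural result that needs no assumption on $n$ or $L$. A \emph{subdivided caterpillar} is a tree whose vertices of degree at least $3$ all lie on one path.

\begin{theorem}\label{thm:structure}
Every optimal tree is a subdivided caterpillar.
\end{theorem}

The shape of Theorem~\ref{thm:main} can be explained as follows. Take a long path with about $L/2$ pendant paths at each end. A pendant path with $k-1$ vertices lowers the mean by $(k-1)/2$, but multiplies the number of subtrees that reach its end by $k$. The subtrees that fail to reach this end cost about $n^2/(2\prod k_i)$, which acts like one further pendant path. When $L$ is odd, it pays to move one pendant path inwards, and this produces the term $\frac12n^{4/q-4/q'}$. The idea of optimizing the positions of leaves along the long path comes from \cite[Section 5]{CWW}.

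We use the following theorem of Jamison, in which $\mu_T(S)$ is the mean order of the subtrees containing $S$.

\begin{theorem}[{\cite[Theorems 3.9 and 4.5]{J}}]\label{thm:J}
For every subtree $S$ of a tree $T$, we have $\mu_T\le\mu_T(S)$.
\end{theorem}

Section~\ref{sec:exchange} sets up the exchange arguments, and Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}. Theorems~\ref{thm:var} and~\ref{thm:main} are proved in Sections~\ref{sec:var} and~\ref{sec:max}. In Section~\ref{sec:final} we deduce Jamison's conjecture and determine the bounded term in \eqref{eq:CWW}.

\section{Exchanging branches}\label{sec:exchange}

A polynomial $P(x)$ with $P(1)>0$ has \emph{weight} $|P|=P(1)$ and \emph{mean} $\av P=P'(1)/P(1)$. Means add when polynomials are multiplied. We write
$$[k]=1+x+\dots+x^{k-1},\qquad D(P)=\binom{|P|}2-P'(1),\qquad s(P,Q)=\frac{\av P-\av Q}{|P|-|Q|}.$$
For $|P|>|Q|>0$, we have
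\begin{equation}\label{eq:diff}
\av{P-Q}=\av P+|Q|\,s(P,Q)=\frac{|P|+|Q|-1}2-\frac{D(P)-D(Q)}{|P|-|Q|}.
\end{equation}
If $|P|>|Q|>|R|$, then $s(P,R)$ is a weighted average of $s(P,Q)$ and $s(Q,R)$.

A \emph{branch} at a vertex $v$ is a component of $T-v$, rooted at the neighbor of $v$. We use the same letter for a branch and for the polynomial that counts, by order, the empty set and the subtrees of the branch containing its root. A \emph{bundle} is a set of branches at one vertex. Its polynomial is the product of theirs, and $n_P$ denotes the number of vertices in a bundle $P$.

A branch that is a path rooted at an end is a \emph{limb}, as in \cite{MO}. A limb with $k-1$ vertices has polynomial $[k]$. Any other branch is called \emph{forked}. It begins with a path of $b\ge1$ vertices, its \emph{handle}, whose last vertex carries a bundle $U$ of at least two branches. Its polynomial is $[b]+x^bU$.

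The \emph{index} of a nonempty bundle $P$ is
$$\iota(P)=s(P,1)=\av{P-1}-\av P=\frac12-\frac{D(P)}{|P|(|P|-1)}.$$
For branches this is the index of R.~Wang \cite{W}, and parts (a) and (b) below go back to \cite{J}.

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be nonempty bundles.
\begin{itemize}
\item[(a)] $\iota(P)\le\frac12$, with equality only if $P$ is a single limb.
\item[(b)] $\av P\ge n_P/2$. If $P$ is a branch, then $\av{P-1}\ge(n_P+1)/2$.
\item[(c)] $s(PQ,P)\le1/(2|P|)$ and $\iota(PQ)\le\iota(P)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows by induction from $D(1+xP)=D(P)$ and
$$D(PQ)=|P|D(Q)+|Q|D(P)+\tfrac12|P||Q|(|P|-1)(|Q|-1).$$
A branch $P=1+xR$ has $\av{P-1}=1+\av R$, hence $\av P\ge\av R+\frac12$, and (b) follows by induction. Finally, $s(PQ,P)=\iota(Q)/|P|\le1/(2|P|)<\iota(P)$, and $\iota(PQ)$ is a weighted average of $s(PQ,P)$ and $\iota(P)$.
\end{proof}

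Exchanging branches is a standard technique for the number of subtrees, see for instance \cite{ARW}. For the mean it takes the following form.

\begin{lemma}\label{lem:exchange}
Let $v\ne w$ be vertices of an optimal tree $T$. Let $X$ and $Y$ be bundles at $v$ and $w$ respectively, possibly empty, that contain neither vertex. Suppose that $v$ and $w$ are not leaves, either before or after $X$ and $Y$ are exchanged. Let $\Phi_v$ and $\Phi_w$ count by order the subtrees of $T-X-Y$ containing $v$ and $w$ respectively, and put
$$\Delta=(X-Y)(\Phi_w-\Phi_v).$$
Then $\Delta'(1)\le\mu_T\Delta(1)$. Thus $\av\Delta\le\mu_T$ if $\Delta(1)>0$, and $\av{-\Delta}\ge\mu_T$ if $\Delta(1)<0$.
\end{lemma}

\begin{proof}
The generating polynomials of the subtrees containing both or neither of $v,w$ are unchanged. Hence the exchange adds $\Delta$ to the generating polynomial of all subtrees. It preserves the numbers of vertices and leaves, so the mean cannot increase.
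\end{proof}

To \emph{move} a bundle is to exchange it with the empty bundle. Usually $v$ and $w$ will be joined by a path with $b$ edges whose inner vertices have degree $2$. If the other branches of $T-X-Y$ at $v$ and $w$ form the bundles $P$ and $Q$, then $\Phi_w-\Phi_v=x[b](Q-P)$.

\begin{lemma}\label{lem:handle}
Let $v$ have degree at least $3$ in an optimal tree. Let $F$ be a forked branch at $v$ whose handle has $b$ vertices, and let $Q$ be another branch at $v$ with $|Q|\ge|F|$. Then $b|Q|<2|F|\av Q$.
\end{lemma}

\begin{proof}
Let $X$ consist of the remaining branches at $v$, and put $W=XQ$. Write $F=[b]+x^bU_1U_2$ with nonempty bundles satisfying $\av{U_1}\le\av{U_2}$. Moving $U_2$ to $v$ gives $\Delta=x[b](U_2-1)(W-U_1)$. We claim that
$$\av{U_2-1}+\av{W-U_1}\ge\av W+1.$$
If $\av{U_1}\le\av W$, this follows from \eqref{eq:diff} and $\av{U_2-1}\ge1$. Otherwise $|W|\ge2|U_1|$ gives $\av{W-U_1}\ge2\av W-\av{U_1}$, and we use $\av{U_2-1}\ge\av{U_1}$ and $\av W\ge1$. Therefore
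$$\mu_T\ge\av X+\av Q+\frac{b+3}2.$$
Moving $X$ to the root of $F$ gives $-\Delta=(X-1)(xQ-(F-1))$. By \eqref{eq:diff} and Lemma~\ref{lem:basic}(a),
$$\mu_T\le\av X+\av Q+\frac32+\frac{(|F|-1)(1+\av Q-\av{F-1})}{|Q|-|F|+1}.$$
Together these yield $b|Q|\le(|F|-1)(2\av Q+b+2-2\av{F-1})$. Since $2\av{F-1}\ge b+3$ by Lemma~\ref{lem:basic}(b), we are done.
\end{proof}

\section{Optimal trees are subdivided caterpillars}\label{sec:structure}

Throughout this section, suppose that $T$ is optimal but not a subdivided caterpillar, and write $\mu=\mu_T$. As in the treatment of the local mean in \cite[Section 2]{CWW}, we consider several modifications at once and show that one of them must be an improvement.

Some vertex $r$ has three forked branches. Let $B$ be one of the three with least weight and, subject to this, greatest mean. Name the other two $A_0$ and $C$ so that $\iota(A_0)\le\iota(C)$. Let $A$ be the bundle of all branches at $r$ except $B$ and $C$, and put $W=AC$. Write $B=[b]+x^bU$, let $w$ be the last vertex of its handle, and set
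$$a=|A|,\qquad c=|C|,\qquad u=|U|,\qquad z=|B|=u+b.$$
Then $a,c\ge z\ge5$, and Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:W}
\iota(A)\le\iota(C)<\tfrac12,\qquad |W|\ge z^2,\qquad \av W<\frac{a+c}2\le\frac{|W|}z.
\end{equation}

\begin{lemma}
Every branch in $U$ is a limb.
\end{lemma}

\begin{proof}
Suppose that $F$ is a forked branch in $U$, so that $2|F|\le z-b$. The branch at $w$ containing $r$ is $Q=[b]+x^bW$, and $|Q|>|F|$. By \eqref{eq:W},
$$2|F|\av Q\le(z-b)\Big(b+\frac{|W|}z\Big)\le|W|<|Q|,$$
which contradicts Lemma~\ref{lem:handle}.
\end{proof}

Thus $U=[k_1]\cdots[k_p]$ with $p\ge2$ and $2\le k_1\le\dots\le k_p=:k$. Write $C=1+xR$, and split $U=XY$ into two nonempty bundles. Note that $|R|\ge u>|X|$. Exchanging $X$ with $C$ gives $-\Delta=x[b](A-Y)(C-X)$, so
\begin{equation}\label{eq:upper}
\mu\le\frac{b+1}2+\av{A-Y}+\av{C-X}.
\end{equation}
We can also exchange $X$ with the bundle $R$ at the root $v$ of $C$. Here
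$$\Phi_w-\Phi_r=x[b]\big(Y-(1+x)A\big),\qquad \Phi_r-\Phi_v=xA([b]+x^bY)-x.$$
Hence $\Delta=x(R-X)N$ with $N=(x^bY-x[b])A+[b]Y-1$. If $|Y|\ge b$, then $N(1)>0$ and
\begin{equation}\label{eq:lower}
\mu\ge1+\av{R-X}+\av N.
\end{equation}
These two bounds rule out most short handles.

\begin{lemma}\label{lem:short}
Either $b>k$, or else $b=1$, $k=2$ and $p\ge4$.
\end{lemma}

\begin{proof}
Suppose that $b\le k$. Take $Y=[k]$ and put $\xi=|X|$. Direct calculation gives $|N|=(k-b)a+bk-1\le(k-1)(a+1)$ and
$$\av N=\frac{a+k+b-1}2+\frac{\frac12(a-1)(k-1)(b-1)-(k-b)D(A)}{|N|}.$$
Since $D(Y)=0$ and $D(R)=D(C)$, equation \eqref{eq:diff} gives $\av{A-Y}=\frac{a+k-1}2-\frac{D(A)}{a-k}$ and
$$\av{C-X}-\av{R-X}=\frac12+\chi,\qquad\text{where }\chi=\frac{D(C)-D(X)}{(c-\xi)(c-\xi-1)}.$$
Comparing \eqref{eq:upper} and \eqref{eq:lower}, we obtain
$$\chi\ge D(A)\Big(\frac1{a-k}-\frac{k-b}{|N|}\Big)=\frac{(k^2-1)D(A)}{(a-k)|N|}.$$
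Let $\nu=\frac12-\iota(C)>0$. Then $D(A)\ge\nu a(a-1)>\nu(a-k)(a+1)$, so $\chi>(k+1)\nu$. If $b=k=2$, then $|N|=3$ and we even have $\chi>5\nu$. On the other hand, $c-1\ge k\xi$ implies
$$\frac\chi\nu\le\frac{c(c-1)}{(c-\xi)(c-\xi-1)}\le\Big(\frac k{k-1}\Big)^2.$$
It follows that $b=1$ and $k=2$, and that the middle fraction exceeds $3$.

It remains to exclude $p\in\{2,3\}$. The middle fraction decreases in $c$ and is at most $3$ for $(\xi,c)=(2,6)$ and $(4,10)$. Hence $c=z=2^p+1$. By the choice of $B$ we have $\av C\le\av B<1+p/2$, so $n_C\le p+1$. Such a branch has weight $2^p+1$ only if it is a star with $p$ leaves rooted at its center. Thus $C$ is a copy of $B$. Put $m=\av A$, and note that $N=(Y-1)(1+xA)$ for every splitting, since $b=1$.

If $p=3$, we apply \eqref{eq:upper} and \eqref{eq:lower} with $Y=[2]^2$ and get
$$\frac{31}6-\frac{m+1}{a+1}\le\mu-m\le\frac{26}7+\frac{4(m-1)}{a-4}.$$
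Here $a\ge9$ and $m\le\iota(C)(a-1)=\frac5{18}(a-1)$. So $\frac{m+1}{a+1}\le\frac13$ and $\frac{m-1}{a-4}\le\frac5{18}$. This is impossible, as $\frac{31}6-\frac13>\frac{26}7+\frac{10}9$.

If $p=2$, the two bounds read
$$\frac92-\frac{m+1}{a+1}\le\mu-m\le\frac{10}3+\frac{2m-1}{a-2}.$$
Now $a\ge5$ and $m\le\frac25(a-1)$, so the first gives $\mu\ge m+\frac{61}{15}$. The second then gives $m\ge\frac{11a-7}{30}$. Consider the sum of $|V(S)|-\mu$ over all subtrees $S$, which is $0$. The $25a$ subtrees containing $r$ have mean order $m+\frac{21}5$ and contribute at most $\frac{10}3a$. Those inside $B$ or $C$ contribute $20-12\mu<-12m-28<-4a$. Those inside a branch $F$ of $A$ have mean order at most $\av{F-1}\le m+\frac12<\mu$ by Theorem~\ref{thm:J}. So the sum is negative, a contradiction.
\end{proof}

For the remaining cases, put $E=\mu-\av W$, $d=b+1$, $U'=[k_2]\cdots[k_p]$ and $g=\av{U'-1}$.

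\begin{lemma}\label{lem:Elow}
We have $E\ge b+g-(b-3)_+/u$. Moreover, $p\ge3$.
\end{lemma}

\begin{proof}
Moving $U'$ from $w$ one step towards $r$ gives $\Delta=x(U'-1)([b-1]+x^{b-1}W-[k_1])$. If $b=1$ and $k=2$, then $\av{W-[2]}\ge\av W$ and the bound follows. Otherwise $j=b-1-k_1$ lies in $[0,b-3]$ and $\Delta=x^{k_1+1}(U'-1)([j]+x^jW)$. By \eqref{eq:W},
$$b+g-E\le\frac{j(\av W+(j+1)/2)}{|W|+j}\le\frac jz+\frac{j^2}{z^2}\le\frac j{z-j}\le\frac ju.$$
If $p=2$, then $g=k/2$ and so $E\ge b+\frac k2-\frac j2=\frac12(d+k_1+k)$. But $s(F,[k_i])<\frac12$ for $F\in\{A,C\}$ by Lemma~\ref{lem:basic}(a). Hence \eqref{eq:upper} and \eqref{eq:diff} give $E<\frac12(d+k_1+k)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:Eup}
Let $B^+=1+xB$, and split $U=U_1U_2$ into nonempty bundles. Every real number $e\le E$ satisfies
\begin{equation}\label{eq:E}
e-\frac d2\le\sum_{i=1}^2|U_i|\max\Big\{s(B,U_i),\ s(B^+,U_i),\ \frac e{z+1}\Big\}.
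\end{equation}
\end{lemma}

\begin{proof}
Since $|U_1|+|U_2|<z+1$, it is enough to treat $e=E$. By \eqref{eq:upper} and \eqref{eq:diff}, we need only show that $s(A,U_i)$ and $s(C,U_i)$ are at most the maximum in \eqref{eq:E}.

Let $F\in\{A_0,C\}$. If $|F|=z$, then $s(F,U_i)\le s(B,U_i)$ by the choice of $B$. If $|F|\ge z+1$, move the bundle $V=W/F$ to the root of $F$. Then $\Delta=(V-1)(F-B^+)$, so
$$|F|\av F-(z+1)\av{B^+}\le(|F|-z-1)(\mu-\av{V-1})\le(|F|-z-1)(E+\av F).$$
Thus $\av F-\av{B^+}\le(|F|-|B^+|)E/(z+1)$, which gives the required bound on $s(F,U_i)$. If $A\ne A_0$, then $s(A,A_0)\le1/(2z)\le E/(z+1)$ by Lemmas~\ref{lem:basic}(c) and~\ref{lem:Elow}, so the bound passes from $A_0$ to $A$.
\end{proof}

We can now derive the contradiction.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose first that $U=[2]^3$, so that $b\ge3$ and $g=\frac43$. Lemma~\ref{lem:Elow} and $\mu\le\mu_T(r)$ give
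$$b+\frac43-\frac{b-3}8\le E\le1+\av B=b+\frac52-\frac{b(b+4)}{2(b+8)}.$$
For $b\ge4$ the last fraction is at least $b/3$, and the inequality fails. For $b=3$ we have $\av B=\frac{39}{11}$ and $\av{B^+}=\frac{25}6$. Then \eqref{eq:E} with $e=\frac{13}3$ reads $\frac73\le2\cdot\frac{11}{30}+4\cdot\frac{19}{48}=\frac{139}{60}$, which is false.

In the other cases, given a splitting $U=U_1U_2$, put
$$\bar m=\max_i\av{U_i},\qquad \theta=\min\{g-1,\bar m\},\qquad \kappa(t)=\sum_{i=1}^2\frac{|U_i|}{u+t-|U_i|}.$$
By Lemma~\ref{lem:Elow} we may take $e=d+\theta-(d-4)_+/u$. We have $\av B<b+\av U$, $\av{B^+}<d+\av U$ and $\bar m\le u-|U_i|$. Hence all three entries of the maximum in \eqref{eq:E} are less than $(d+\bar m)/(u+d-|U_i|)$, and
\begin{equation}\label{eq:star}
(d+\bar m)\kappa(d)+\frac{(d-4)_+}u>\frac d2+\theta.
\end{equation}
Note that $g>\av{U'}\ge\bar m$, so $\theta\ge\bar m/2$ whenever $\av{U'}\ge2$. By Lemmas~\ref{lem:short} and~\ref{lem:Elow}, three cases remain. In each we find a splitting that violates \eqref{eq:star}.

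\emph{Case 1: $d=2$, $k=2$ and $p\ge4$.} Take $U_1=[2]^2$. If $p=4$, both sides equal $\frac{12}7$. If $p\ge5$, then $\kappa(2)<\frac13+\frac17<\frac12$ and $\theta\ge\bar m/2$.

\emph{Case 2: $d\ge4$, and $p\ge4$ or $k\ge4$.} As $p\ge3$, we can arrange that $4\le|U_1|\le|U_2|$. Again $\theta\ge\bar m/2$, because either $\av{U'}\ge2$, or $U=[2]^4$ with $\theta=\frac57$ and $\bar m=1$. Next, $\kappa(4)\le\frac12$. This is clear if $|U_1|\ge5$, while for $|U_1|=4$ and $y=|U_2|\ge4$ we have $\kappa(4)=\frac1y+\frac y{3y+4}\le\frac12$. It follows that $\kappa(d)\le\frac{u+4}{2(u+d)}$, and so
$$(d+\bar m)\Big(\frac12-\kappa(d)\Big)\ge\frac{d(d-4)}{2(u+d)}\ge\frac{d-4}u.$$

\emph{Case 3: $d\ge5$ and $p=k=3$.} Take $U_1=[3]$. At $d=5$, the two sides of \eqref{eq:star} are as follows.
$$\begin{array}{c|ccc|cc}
(k_1,k_2,k_3)&|U_2|&\bar m&g&\text{left}&\text{right}\\\hline
(2,2,3)&4&1&9/5&<3.22&3.30\\
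(2,3,3)&6&3/2&9/4&<3.33&3.75\\
(3,3,3)&9&2&9/4&<3.51&3.75
\end{array}$$
For $d\ge5$, the derivative of the left side is at most $\kappa(2d)+1/u\le\kappa(10)+\frac1{12}<\frac12$. So \eqref{eq:star} fails for all such $d$.
\end{proof}

\section{Reduction to the lengths of the limbs}\label{sec:var}

From now on $n$ is large. Consider a tree $T$ formed by a path $v_0\dots v_N$ with limbs $[k_1],\dots,[k_L]$ attached along it in this order. Let $\lambda=\frac12\sum(k_i-1)$, so that $n=N+1+2\lambda$. Let $h(i)$ be the number of limbs attached to $v_0,\dots,v_{i-1}$. Put $P=k_1\cdots k_L$, $P_i=k_1\cdots k_{h(i)}$, $Q_i=P/P_i$ and
$$S=\sum_{i=1}^N\Big(\frac i{P_i}+\frac{N+1-i}{Q_i}\Big),\qquad \eta=\sum_{i=1}^N\Big(\frac1{P_i}+\frac1{Q_i}\Big),\qquad t_i=\frac i{N+1}.$$

\begin{lemma}\label{lem:estimate}
If $\lambda\le n/4$ and $\eta\le1$, then
$$n-\mu_T\ge\big(1-O(\eta+\lambda/n)\big)J(\mathbf k).$$
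If moreover $h(i)$ attains the minimum defining $f(t_i)$ for $1\le i\le N$, then $n-\mu_T=(1+O(\eta+\lambda/n))J(\mathbf k)$.
\end{lemma}

\begin{proof}
For $0\le i<j\le N+1$, exactly $P/(P_iQ_j)$ subtrees meet the path in $v_i\dots v_{j-1}$. Their mean order is $n-\lambda-(i+N+1-j)-\lambda_{ij}$, where $0\le\lambda_{ij}\le\lambda$ and $\lambda_{0,N+1}=0$. The other subtrees lie inside limbs and have order at most $2\lambda\le n-\lambda$. Write their number as $\zeta P$, so that $\zeta\le4\lambda^2/P$. Then
$$\frac S{(1+\eta)^2+\zeta}\le n-\lambda-\mu_T\le(1+\eta)S+3\eta\lambda+\zeta n.$$
From $N\eta\ge S\ge2\sum_i\sqrt{i(N+1-i)/P}$ we get $1/P=O(\eta^2/n^2)$, and so $\zeta=O(\eta\lambda/n)$. Hence $n-\mu_T=(1+O(\eta))(\lambda+S)$. Finally,
$$S=\frac{N+1}{n^2}\sum_{i=1}^N\big(t_i\alpha_{h(i)}+(1-t_i)\beta_{h(i)}\big)\ge\frac{N+1}{n^2}\sum_{i=1}^Nf(t_i),$$
with equality under the additional assumption. As $f$ is positive and concave, $\max f\le2\int f$, and the last sum is $(N+O(1))\int f$.
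\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Let $K=n^{2/q}$. Taking all $k_i=\lceil K\rceil$ and $h=q-1$ shows that
\begin{equation}\label{eq:Jcrude}
J(n,L)=O(LK).
\end{equation}

Suppose first that $L>6\log_2n$. Then $J(n,L)=L/2+O(1/n)$. Attach $\lfloor L/2\rfloor$ and $\lceil L/2\rceil$ leaves to the ends of a path with $n-L$ vertices. All but a fraction $O(n2^{-L/2})$ of the subtrees contain the whole path, so the mean is at least $n-L/2-O(1/n)$. Together with $M(n,L)\le n-L/2$, this settles the case.

Now let $L\le6\log_2n$ and $\eps=LK/n$. Then $L\eps=o(1)$, and we must show that the error is $O(L\eps^2n)$.

For the lower bound on $M(n,L)$, let $\mathbf k$ minimize $J$, so that $\lambda=O(\eps n)$. Put $N=n-1-2\lambda$, and for $1\le i\le N$ let $h(i)$ attain the minimum defining $f(t_i)$. The sequence $h(i)$ is nondecreasing, because $\alpha_h-\beta_h$ decreases in $h$, so it defines a tree as above. Both $i/P_i$ and $(N+1-i)/Q_i$ are at most $f(t_i)/n=O(\eps)$. In particular $P_i,Q_i>1$, so both ends carry a limb and the tree has $L$ leaves. Moreover, each of the at most $L$ intervals on which $h(i)$ is constant contributes $O(\eps)$ to $\eta$. Lemma~\ref{lem:estimate} gives $M(n,L)\ge n-J(n,L)-O(L\eps^2n)$.

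For the upper bound, let $T$ be optimal. We now know that $\delta=n-\mu_T=O(\eps n)$. By Theorem~\ref{thm:structure}, $T$ has the above form, with $v_0$ and $v_N$ of degree at least $3$. Theorem~\ref{thm:J}, applied to the path, gives $\lambda\le\delta$. A branch $F$ at a vertex $v$ has rooted subtrees of every order up to $n_F$, so
\begin{equation}\label{eq:weight}
\delta\ge n-\mu_T(v)\ge n_F-\av F\ge\frac{n_F^2}{2|F|}.
\end{equation}

Let $v_{i-b}$ and $v_i$ be consecutive vertices of degree at least $3$. The branch $F$ at $v_i$ that contains $v_0$ is forked, and its handle has $b$ vertices. We claim that $b/|F|\le64\delta/n=O(\eps)$. If $n_F\ge n/4$, this follows from \eqref{eq:weight}. Otherwise $i<N$, and the branch $Q$ at $v_i$ containing $v_N$ has at least $n/4$ vertices, so $|Q|\ge n^2/(32\delta)$. Either $|F|\ge|Q|$, or Lemma~\ref{lem:handle} gives $b/|F|<2n/|Q|$. The claim holds in both cases.

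Thus adding a handle changes the weight by a factor $1+O(\eps)$. Induction along the path gives $P_i\ge(1-O(\eps))^L|F|\ge|F|/2$, so the $b$ edges between $v_{i-b}$ and $v_i$ contribute $O(\eps)$ to $\sum_j1/P_j$. There are at most $L$ such segments, and the same argument applies from the other end. Hence $\eta=O(L\eps)$. By Lemma~\ref{lem:estimate}, the sequence $\mathbf k$ of $T$ satisfies
\begin{equation}\label{eq:Jk}
n-\mu_T\ge J(\mathbf k)-O(L\eps^2n),
\end{equation}
which completes the proof.
\end{proof}

\section{The maximum for a given number of leaves}\label{sec:max}

It remains to evaluate $J(n,L)$. Let $\psi$ be the convex function that equals $1$ on $(-\infty,\ln2]$ and interpolates linearly between the values $\psi(\ln k)=k-1$ for $k\ge2$. Then $|\psi(y)-e^y|\le1$, and $\psi(y)=e^y-1+O(e^{-y})$ for $y\ge0$. The right derivative $\psi'(y)$ is at most $e^y+1$, and it is at least $e^y-1$ for $y\ge\ln2$. Define
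$$R_a(X)=a\,\psi\Big(\frac{\ln X}a\Big),\qquad R_a=R_a(n^2),\qquad K_a=n^{2/a}.$$
The function $R_a(X)$ is convex in $a$ and nondecreasing in $X$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\sum_{i=1}^a\psi(\ln x_i)\ge R_a(x_1\cdots x_a).
\end{equation}
Hence $H_a(n)\ge R_a$. In fact $H_a(n)=\lceil R_a\rceil$. If $K_a<2$, take all $k_i=2$. Otherwise take $k_i\in\{\lfloor K_a\rfloor,\lfloor K_a\rfloor+1\}$, with as few larger entries as possible. In this second case the product is $n^2(1+O(1/K_a))$.

Write $K=K_q$, $K'=K_{q'}$ and $\rho=K/K'$. For even $L$ we have $\rho=1$, and for odd $L$ we have $K'=\rho^q$. In view of Theorem~\ref{thm:var}, the next proposition proves Theorem~\ref{thm:main}.

\begin{proposition}
Uniformly for $6\le L\le n-1$, we have $2J(n,L)=R_q+R_{q'}-\rho^2+O(1)$.
\end{proposition}

\begin{proof}
Write $J=J(n,L)$ and $\ell_j(t)=t\alpha_j+(1-t)\beta_j$. Note that $q\ge4$.

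\emph{Upper bound.} Take the sequences just described for $H_q(n)$ and $H_{q'}(n)$, delete one entry from each, and concatenate them. For $h=q-1$, the numbers $\alpha_h$ and $\beta_h$ are at most the respective deleted entries. So $f\le\ell_h$ gives
\begin{equation}\label{eq:Jup}
2J\le R_q+R_{q'}+O(1).
\end{equation}
This suffices if $\rho\le2$. Otherwise $\alpha_h=K+O(1)$, while $\beta_h$ and $k=k_{h+1}$ are $K'+O(1)$. Using $f\le\min\{\ell_h,\ell_{h+1}\}$ improves \eqref{eq:Jup} by
$$2\int_0^1(\ell_h-\ell_{h+1})_+\,dt=\frac{(k-1)\alpha_h^2}{k(\alpha_h+k\beta_h)}=\rho^2\big(1+O(\rho/K')\big)=\rho^2+O(1).$$

\emph{Lower bound.} Let $\mathbf k$ be a minimizer. The lines $\ell_{j-1}$ and $\ell_j$ cross at the point $\tau_j$ with $\tau_j/(1-\tau_j)=\beta_{j-1}/\alpha_j$. These points increase with $j$, so $f=\ell_j$ on $[\tau_j,\tau_{j+1}]$. Choose $h$ with $f(\frac12)=\ell_h(\frac12)$. After reversing $\mathbf k$ if necessary, $\alpha:=\alpha_h\ge\beta:=\beta_h$. By \eqref{eq:Jcrude} we have $\alpha+\beta\le4J<n^2$, so $1\le h\le L-1$.

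We have $\tau_h/(1-\tau_h)\le1/k_h$, and in particular $f=\ell_h$ on $[\frac13,\frac12]$. Increasing $k_h$ by one adds $\frac12$ to the first term of $J(\mathbf k)$ and lowers the second by at least $\int_{1/3}^{1/2}t\alpha/(k_h+1)\,dt$. Minimality therefore forces $\alpha=O(k_h)$, and hence $\int_0^{\tau_h}\ell_h\le\tau_h\alpha=O(1)$.

Put $s=1-\tau_{h+1}\le\frac12$, $k=k_{h+1}$ and $\gamma=k\beta$. Since $f(t)\ge(1-t)\gamma$ for $t\ge1-s$, we obtain
$$2\int_0^1f\ge\alpha(1-s)^2+\beta+(\gamma-\beta)s^2-O(1).$$
Let $a=h+1$, $b=L-h+1$ and $Z=\beta+\sum_{i>h}(k_i-1)$. By \eqref{eq:jensen}, $Z\ge R_b-1$ and
\begin{equation}\label{eq:J1}
2J\ge R_a\big(n^2(1-s)^2\big)+Z+(\gamma-\beta)s^2-O(1).
\end{equation}
As $a+b=q+q'$, convexity gives
$$2J\ge R_a(n^2/4)+R_b(n^2/4)-O(1)\ge R_q+R_{q'}-O(K).$$
We may therefore assume that $K$ is large. Also $a(K_a/2-1)\le R_a(n^2/4)=O(qK)$ by \eqref{eq:Jcrude}. Thus $K_a/\ln K_a=O(K/\ln K)$, and so $K_a\le C_1K$ for an absolute constant $C_1$. Finally, $-\ln(1-s)\le s+s^2$, so \eqref{eq:J1} yields
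\begin{equation}\label{eq:J2}
2J\ge R_a+Z-2K_a(s+s^2)+(\gamma-\beta)s^2-O(1).
\end{equation}
Fix a sufficiently large absolute constant $C_0>C_1^3$.

\emph{Case 1: $K_a\le C_0K_b$.} Since $R_a+R_b\ge R_q+R_{q'}$, it is enough to bound $2K_a(s+s^2)-(\gamma-\beta)s^2$ above by a constant. This is trivial if $K_b<2$. Otherwise \eqref{eq:Jup} and \eqref{eq:J2} give $Z-R_b=O(K_b)$. The $b$ numbers
$$\psi(\ln x)-\psi(\ln K_b)-\psi'(\ln K_b)\ln(x/K_b),\qquad x=k_{h+1},\dots,k_L,\beta,$$
are nonnegative and have sum at most $Z-R_b+1$. Hence $K_b/x=O(1)$ for each such $x$, and so $K_b^2=O(\gamma)$. The expression in question is at most $3K_as-\gamma s^2/2\le9K_a^2/(2\gamma)=O(1)$.

\emph{Case 2: $K_a>C_0K_b$.} Then $a<b$. If $b\ge a+2$, then $q-a\ge(b-a)/3$, which gives the contradiction $K_a/K_b\le(K_a/K)^3\le C_1^3$. So $a=q$, $b=q'=q+1$, $\rho>C_0$ and $K'=\rho^q$. In particular, $R_{q'}=(q+1)(K'-1)+O(1)$.

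Define $x,y>0$ by $x=y^{q-1}=K'^2/\gamma$. The $q-1$ numbers $k_{h+2},\dots,k_L$ have geometric mean $K'y$, and $k+\beta(1-s^2)\ge2\sqrt\gamma(1-s^2)$. Thus \eqref{eq:J2} gives $2J\ge R_q+R_{q'}+G-\Gamma-O(1)$, where
$$G=K'\big(2x^{-1/2}-2+(q-1)(y-1)\big),\qquad \Gamma=2K(s+s^2)-(\gamma-2\sqrt\gamma)s^2.$$
By \eqref{eq:Jup}, $G\le\Gamma+O(1)\le\frac32K+O(1)$. Hence $y\le\rho/2+2\le0.6\rho$, and $\gamma=K(\rho/y)^{q-1}\ge4.6K$. Maximizing $\Gamma$ over $s$, we find
$$\Gamma\le\frac{K^2}{\gamma-2\sqrt\gamma-2K}\le\frac{2K^2}\gamma=2K(y/\rho)^{q-1}\le K'y.$$
A second use of $G\le\Gamma+O(1)$ gives $(q-2)(y-1)\le4$, so $x\le e^6$. The first bound in the last display now shows that $\Gamma\le\rho^2x(1+O(\rho/K'))=\rho^2x+O(1)$. On the other hand,
$$G\ge K'(2x^{-1/2}-2+\ln x)\ge c_*K'(x-1)_+^2$$
for an absolute constant $c_*>0$. Therefore $\Gamma-G\le\rho^2+\rho^4/(4c_*K')+O(1)=\rho^2+O(1)$, because $K'\ge\rho^4$.
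\end{proof}

\section{The unrestricted maximum}\label{sec:final}

We close by letting the number of leaves vary.

\begin{corollary}\label{cor:cat}
For every $n$, every tree of order $n$ with mean subtree order $M(n)$ is a caterpillar.
\end{corollary}

\begin{proof}
This is trivial for $n\le3$. For $n\ge4$, Mol and Oellermann \cite[Section 3]{MO} proved that every leaf of such a tree is adjacent to a vertex of degree at least $3$. By Theorem~\ref{thm:structure}, all these vertices lie on one path.
\end{proof}

The constant
$$c_L=\sum_{j\in\mathbb Z}\frac{2^{-3/2}}{2^{j-(L+1)/2}+2^{(L+1)/2-j}}\approx0.8012$$
depends only on the parity of $L$. It arises in the construction of \cite[Section 5]{CWW}. The next result shows that this construction, with both parities allowed, is best possible up to $o(1)$.

\begin{corollary}
We have $\displaystyle M(n)=n-\min_{L\in\mathbb N}\Big(\frac L2+\frac{c_Ln^2}{2^{L/2}}\Big)+O\Big(\frac{\log^3n}n\Big)$.
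\end{corollary}

\begin{proof}
For $\mathbf k=(2,\dots,2)$, integrating $f=\ell_0-\sum_{j=1}^L(\ell_{j-1}-\ell_j)_+$ gives
$$J(\mathbf k)=\frac L2+\frac{n^2}{2^L}+\sum_{j=1}^L\frac{n^2}{2(2^j+2^{L+1-j})}=\frac L2+\frac{c_Ln^2}{2^{L/2}}+O\Big(\frac{n^2}{2^L}\Big).$$
The minimum in the statement is attained at some $L=4\log_2n+O(1)$, so Theorem~\ref{thm:var} gives the lower bound.

By the proof of Corollary~\ref{cor:cat}, a tree attaining $M(n)$ is a caterpillar with $\mathbf k=(2,\dots,2)$. It has $O(2^Ln^2)$ subtrees, and it has $\Theta(n^4)$ subtrees by \cite{CWW}, so $L\ge2\log_2n-O(1)$. Also $L\le4\log_2n+O(1)$, by \eqref{eq:CWW} and $M(n,L)\le n-L/2$. Thus \eqref{eq:Jk} gives $n-M(n)\ge J(\mathbf k)-O(n^{-1}\log^3n)$. Comparison with \eqref{eq:CWW} forces $L=4\log_2n+O(1)$, and the upper bound follows.
\end{proof}

Two natural strengthenings of Theorem~\ref{thm:structure} are false. First, the word ``subdivided'' is needed. In a caterpillar, the branch at an end of a longest path has weight at most $2^Ln$. For fixed $L\ge4$, inequality \eqref{eq:weight} then makes $n-\mu_T$ linear in $n$, whereas $n-M(n,L)=O(n^{2/3})$. Second, the number of leaves cannot be replaced by the degree sequence. There are two trees with four vertices of degree $3$ and six leaves, and no other vertices. The caterpillar has mean subtree order $\frac{704}{134}$. The other tree, which is not a subdivided caterpillar, has the larger value $\frac{755}{143}$.

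We have not determined the optimal trees exactly, and for $L\in\{4,5\}$ Theorem~\ref{thm:var} gives $M(n,L)$ only up to $O(n^{1/3})$. For $L=3$ the optimal tree is known: its three limbs differ in order by at most one \cite{MO}.

\end{document}
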